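# What Skolem functions do to dependent theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a structure with definable Skolem functions which interprets an infinite field of positive characteristic has the $n$-independence property for every $n$. Hence some strongly minimal theories cannot be expanded to, or even interpreted in, an NIP theory with Skolem functions.

## Introduction

Adding Skolem functions is one of the oldest constructions of model theory. Every theory admits it, but the new functions can define sets much more complicated than the old ones. One therefore wants to know which classes of tame theories allow a tame choice of the functions.

Winkler [13] constructed a *generic* Skolemization for model complete theories which eliminate the quantifier $\exists^\infty$. Nübling [11] used it to Skolemize algebraic formulas while preserving simplicity. Kruckman and Ramsey [10, Corollary 4.9] proved that every $\mathrm{NSOP}_1$ theory which eliminates $\exists^\infty$ has an $\mathrm{NSOP}_1$ expansion with definable Skolem functions.

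For dependent (NIP) theories generic functions are of no use, since they normally introduce the independence property. A careful choice may still succeed. For instance, the complex field acquires Skolem functions, and stays NIP, once the real line and $i$ are named.

The closest earlier work concerns a parallel question of Chernikov: can every NIP theory be linearly ordered so that it remains NIP? Shelah and Simon [12] showed that it can if algebraic closure is trivial, while an infinite vector space over $\mathbb F_p$ cannot. For $p=2$ their argument also applies to tournaments. So an infinite $\mathbb F_2$-space, with its unordered pairs adjoined as new elements, has no NIP Skolemization.

That example depends on the choice of the universe. The vector space itself, with infinitely many elements named, is strongly minimal and has definable Skolem functions. The question which does not depend on this choice, and which to our knowledge has remained unanswered, is the following.

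* *Can every NIP theory be expanded to an NIP theory with definable Skolem functions, at least if we allow it to be merely interpreted in the new theory?*

A structure has *definable Skolem functions* if for each formula $\varphi(x,\bar y)$ there is a definable function $f$ satisfying $\exists x\,\varphi(x,\bar y)\Rightarrow\varphi(f(\bar y),\bar y)$. A *Skolemization* of a complete theory $T$ is a complete theory, in a larger language, which contains $T$ and has definable Skolem functions. The $n$-independence property $\mathrm{IP}_n$ is recalled in Section 1. It is the usual independence property when $n=1$, and it becomes stronger as $n$ grows.

**Theorem 1.** *Let $M$ be a structure with definable Skolem functions. If $M$ interprets an infinite field of positive characteristic, then $M$ has $\mathrm{IP}_n$ for every $n\ge1$.*

This theorem, our principal result, answers the question negatively, with $\mathrm{ACF}_p$ as a counterexample. It also determines which algebraically closed fields and valued fields have an NIP Skolemization (Corollary 9). In contrast with the case of linear orders, trivial algebraic closure does not help (Corollary 10).

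Fields of positive characteristic were already known to obstruct distal expansions (Chernikov and Starchenko [3]) and strongly $n$-distal NIP expansions (Chernikov and Westhead [4]). Theorem 1 is not a case of these results, since an NIP theory with Skolem functions need not be distal in either sense. We share with those papers the first step, which is to obtain large finite subfields from Artin–Schreier closedness.

The difficulty here is that the field may be a quotient. A Skolem function then acts on representatives, and need not induce any function on the field. We show that *every* choice of Artin–Schreier roots of a certain multilinear form is quasirandom along a suitable product of curves. The curves are found by averaging over the symmetries of the form.

By the Kruckman–Ramsey theorem, $\mathrm{ACF}_p$ still has a Skolemization without the strict order property. Our second result shows that in general nothing of this kind survives. It is an analogue, for Skolem functions, of the theorem of Shelah and Simon [12] on linear orders and bounded arithmetic.

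**Theorem 2.** *There is a complete $\omega$-stable theory in a finite language such that all finite binary relations are uniformly definable in each of its Skolemizations. Every such Skolemization has the strict order property, $\mathrm{TP}_2$, and $\mathrm{IP}_n$ for all $n$.*

Thus the theorem of Kruckman and Ramsey fails without its hypothesis on $\exists^\infty$. Nor can $\mathrm{NTP}_2$ or the absence of the strict order property always be preserved.

We leave open the problem of characterizing the NIP theories which do have an NIP Skolemization.

## 1. Independence and box norms

Structures are one-sorted, and interpretations may use parameters. If $M$ has definable Skolem functions, then it also has them for formulas with parameters and with a tuple in place of $x$: choose the coordinates one at a time.

A formula $\varphi(y_1,\dots,y_{n+1})$, where the $y_i$ are tuples, has $\mathrm{IP}_n$ if some model contains tuples $a_{i,j}$ ($1\le i\le n$, $j\in\omega$) and $b_S$ ($S\subseteq\omega^n$) such that
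$$\varphi(a_{1,j_1},\dots,a_{n,j_n},b_S)\iff (j_1,\dots,j_n)\in S .$$
A structure is *$n$-dependent* if no formula has $\mathrm{IP}_n$ in its theory. This property is unaffected by naming parameters, and it passes to interpreted structures.

In characteristic $p>0$ put $\wp(x)=x^p-x$. This map is additive, with kernel $\mathbb F_p$. We use the following theorem of Hempel [7, Theorem 6.3], which extends the case $n=1$ proved by Kaplan, Scanlon and Wagner [9].

**Theorem 3.** *If $K$ is an infinite $n$-dependent field of characteristic $p>0$, then $\wp(K)=K$.* $\square$

For a function $f$ of $m$ variables with values in an abelian group, define
$$\Delta f(\bar a^0,\bar a^1)=\sum_{\varepsilon\in\{0,1\}^m}(-1)^{m-|\varepsilon|}f(a_1^{\varepsilon_1},\dots,a_m^{\varepsilon_m}),
\qquad |\varepsilon|=\varepsilon_1+\dots+\varepsilon_m .$$
If $f$ does not depend on one of its variables, then $\Delta f=0$. If $f$ is additive in each variable, then $\Delta f(\bar a^0,\bar a^1)=f(\bar a^1-\bar a^0)$.

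Let $A$ be a finite set, $r:A^m\to\mathbb F_p$, and $\chi$ a character of the additive group $\mathbb F_p$. Put
$$B_\chi(r)=\mathbb E_{\bar a^0,\bar a^1\in A^m}\ \chi\big(\Delta r(\bar a^0,\bar a^1)\big),$$
where $\mathbb E$ denotes the uniform average. This is the $2^m$-th power of the *box norm* of $\chi\circ r$, and it is a nonnegative real number.

If $h_1,\dots,h_m:A^m\to\mathbb C$ are bounded by $1$ in absolute value, and $h_i$ does not depend on the $i$-th variable, then
$$\big|\,\mathbb E_{\bar a}\ \chi(r(\bar a))\,h_1(\bar a)\cdots h_m(\bar a)\,\big|^{2^m}\le B_\chi(r).\tag{1}$$
This standard inequality [1, 6] follows from $m$ applications of Cauchy–Schwarz, the $i$-th of which removes $h_i$ and doubles the $i$-th variable. Its next consequence is standard too.

**Lemma 4.** *For all $p,m,N$ there is $\delta>0$ with the following property. Suppose that $r:A^m\to\mathbb F_p$ satisfies $B_\chi(r)\le\delta$ for every nontrivial $\chi$. Then for each $\tau:\{1,\dots,N\}^m\to\mathbb F_p$ there are $a_{i,j}\in A$ such that*
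$$r(a_{1,j_1},\dots,a_{m,j_m})=\tau(\bar j)\quad\text{for all }\bar j=(j_1,\dots,j_m).$$

**Proof.** Put $L=p^{N^m}$ and $\delta=L^{-2^m}$. Choose the $a_{i,j}$ independently and uniformly. By orthogonality of characters, the probability that all the equations hold is
$$\frac1L\sum_{(\chi_{\bar j})}\ \mathbb E\ \prod_{\bar j}\chi_{\bar j}\big(r(a_{1,j_1},\dots,a_{m,j_m})-\tau(\bar j)\big),$$
where the sum runs over the $L$ families of characters. The trivial family contributes $1$ to the sum.

For any other family, pick $\bar j$ with $\chi_{\bar j}$ nontrivial, and fix all variables except $a_{1,j_1},\dots,a_{m,j_m}$. Each factor whose index differs from $\bar j$ omits one of these $m$ variables. By (1), the contribution of the family has absolute value at most $1/L$. Hence the sum is at least $1-(L-1)/L>0$. $\square$

## 2. The field

This section proves Theorem 1. Let $M$ have definable Skolem functions and interpret an infinite field $K$ of characteristic $p>0$. Thus we have a definable set $X$ and a surjection $\pi:X\to K$ under which equality and the graphs of the field operations have definable preimages.

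Suppose, towards a contradiction, that $M$ is $n$-dependent, and put $m=n+1\ge2$.

By Theorem 3, $\wp(K)=K$. It follows that $K$ has arbitrarily large finite subfields. Indeed, if $k\subseteq K$ is a finite subfield, then $\wp$ is not injective on $k$, so some $a\in k$ lies outside $\wp(k)$. A root of $\wp(x)=a$ in $K$ generates a larger finite subfield over $k$.

### 2.1. The formula

Let $U_1$ be the space of rows of length $2$ over $K$, and $U_m$ the space of columns of length $2$. For $1<i<m$ let $U_i$ be the space of $2\times2$ matrices. The matrix product $u_1\cdots u_m$ is a multilinear form on $U=U_1\times\dots\times U_m$.

Let $X_i$ be the corresponding set of rows, matrices or columns with entries in $X$. Then $\pi$, applied entrywise, maps $X_i$ onto $U_i$. Since $\wp$ is surjective, there is a definable function $F:X_1\times\dots\times X_m\to X$ such that
$$\wp\big(\pi F(x_1,\dots,x_m)\big)=\pi(x_1)\cdots\pi(x_m).$$
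No other Skolem function will be needed.

Consider variables $y_i=(x_i^0,x_i^1,z_i)$ ranging over $X_i\times X_i\times X$, and put
$$R(y_1,\dots,y_m)=\Delta(\pi\circ F)(\bar x^0,\bar x^1)-\pi(z_1)\cdots\pi(z_m)\ \in K .$$
The condition $R(y_1,\dots,y_m)=0$ is expressed in $M$ by a formula $\varphi(y_1,\dots,y_m)$. We shall show that $\varphi$ has $\mathrm{IP}_n$.

Fix any map $s:K\to X$ with $\pi\circ s=\mathrm{id}$, and extend it entrywise to the $U_i$. It need not be definable, as it serves only to choose the tuples to be substituted in $\varphi$. Define $f:U\to K$ by
$$f(\bar u)=\pi F(su_1,\dots,su_m).$$
Then $\wp(f(\bar u))=u_1\cdots u_m$. Since $\wp$ is additive,
$$\wp\big(\Delta f(\bar u,\bar u+\bar v)\big)=v_1\cdots v_m\qquad\text{for all }\bar u,\bar v\in U.\tag{2}$$

### 2.2. The curves

Fix a finite subfield $k\subseteq K$, with $q$ elements. Let $U(k)$ be the set of points of $U$ with all entries in $k$. The group $G=\mathrm{GL}_2(k)^{m-1}$ acts on $U(k)$ on the right by
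$$(\bar v\cdot g)_i=g_{i-1}^{-1}\,v_i\,g_i ,$$
where $g=(g_1,\dots,g_{m-1})$, and $g_0,g_m$ stand for the scalar $1$. The action preserves the product $v_1\cdots v_m$. For $t\in k^\times$ put
$$Z_t=\{\bar v\in U(k):\ v_1\cdots v_m=t,\ \text{ and } v_i\text{ is invertible for }1<i<m\}.$$

**Lemma 5.** *Each set $Z_t$ is a single $G$-orbit.*

**Proof.** The set is clearly invariant. Let $\bar v\in Z_t$. Taking $g_1=1$ and $g_i=v_i^{-1}g_{i-1}$ for $1<i<m$, we make all the middle matrices equal to the identity. After this, $v_1v_m=t\neq0$.

Let $h$ be a matrix whose first column is $v_m$ and whose second column is a nonzero vector annihilated by $v_1$. It is invertible because $v_1v_m\ne0$. The element $(h,\dots,h)$ of $G$ preserves the middle identity matrices, takes $v_1$ to $(t,0)$, and takes $v_m$ to $(1,0)^{\mathsf T}$. The resulting point depends only on $t$. $\square$

Define additive maps $\alpha_i:k\to U_i$ by
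$$\alpha_1(a)=(a^p,\ a),\qquad
\alpha_i(a)=\begin{pmatrix}a^p&0\\0&a\end{pmatrix}\quad(1<i<m),\qquad
\alpha_m(a)=\begin{pmatrix}a^p\\-a\end{pmatrix},$$
and write $\alpha(\bar a)=(\alpha_1(a_1),\dots,\alpha_m(a_m))$. They are chosen so that
$$\alpha_1(a_1)\cdots\alpha_m(a_m)=\wp(a_1\cdots a_m).\tag{3}$$

Call a pair $(\bar w,g)\in U(k)\times G$ a *frame*. Given a frame, put, for $\bar a\in k^m$,
$$\bar u(\bar a)=\bar w+\alpha(\bar a)\cdot g,\qquad
r(\bar a)=\Delta f\big(\bar w,\bar u(\bar a)\big)-a_1\cdots a_m .$$
The $i$-th coordinate of $\bar u(\bar a)$ depends only on $a_i$; denote it by $u_i(a_i)$. Setting $y_i(a)=(sw_i,\ su_i(a),\ sa)$, we have
$$r(\bar a)=R\big(y_1(a_1),\dots,y_m(a_m)\big).\tag{4}$$

**Lemma 6.** *For every frame, $r$ takes its values in $\mathbb F_p$. Moreover, if $\bar b=\bar a^1-\bar a^0$, then*
$$\Delta r(\bar a^0,\bar a^1)=\Delta f\big(\bar u(\bar a^0),\ \bar u(\bar a^0)+\alpha(\bar b)\cdot g\big)-b_1\cdots b_m .$$

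**Proof.** By (2), (3) and the invariance of the product, $\wp(r(\bar a))=0$. This gives the first claim.

The sum $\Delta f(\bar w,\bar u(\bar a))$ consists of the term $f(\bar u(\bar a))$ and of terms which each omit some variable $a_i$. The latter vanish when $\Delta$ is applied in the variables $\bar a$. Hence
$$\Delta r(\bar a^0,\bar a^1)=\Delta f\big(\bar u(\bar a^0),\bar u(\bar a^1)\big)-b_1\cdots b_m .$$
Finally, $\bar u(\bar a^1)-\bar u(\bar a^0)=\alpha(\bar b)\cdot g$, since the $\alpha_i$ are additive. $\square$

### 2.3. A random frame is quasirandom

**Proposition 7.** *There is a frame such that $B_\chi(r)\le p(m+p)/q$ for every nontrivial character $\chi$ of $\mathbb F_p$.*

**Proof.** Fix a nontrivial $\chi$. Choose $\bar w$, $g$, $\bar a^0$, $\bar a^1$ independently and uniformly. The mean of $B_\chi(r)$ over all frames is then the expectation of $\chi(\Delta r(\bar a^0,\bar a^1))$. Put
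$$\bar b=\bar a^1-\bar a^0,\qquad c=b_1\cdots b_m,\qquad
\bar u=\bar w+\alpha(\bar a^0)\cdot g,\qquad \bar v=\alpha(\bar b)\cdot g .$$
These random variables have three properties.

(A) The point $\bar u$ is uniform on $U(k)$ and independent of $(g,\bar a^0,\bar a^1)$. This holds because $\bar w$ is uniform and independent of that triple.

(B) Given any value of $\bar b$ with $c\notin\mathbb F_p$, the point $\bar v$ is uniform on $Z_{\wp(c)}$. Indeed, $\wp(c)\ne0$ and all $b_i$ are nonzero, so $\alpha(\bar b)\in Z_{\wp(c)}$ by (3). Now apply Lemma 5, noting that $g$ is uniform and independent of $\bar b$.

(C) All nonzero values of $c$ have the same probability, namely $(q-1)^{m-1}/q^m\le1/q$. The value $0$ has probability at most $m/q$. This holds because $\bar b$ is uniform on $k^m$.

For $d\in k\setminus\mathbb F_p$, let $e(d)$ be the conditional expectation of $\chi(\Delta r(\bar a^0,\bar a^1))$ given $c=d$. By (A), (B) and Lemma 6,
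$$e(d)=\mathbb E_{\bar u\in U(k)}\ \mathbb E_{\bar v\in Z_{\wp(d)}}\ \chi\big(\Delta f(\bar u,\bar u+\bar v)-d\big).$$
The argument of $\chi$ belongs to $\mathbb F_p$ by (2).

The set over which we average depends only on $\wp(d)$. Therefore $e(d+l)=\chi(-l)\,e(d)$ for all $l\in\mathbb F_p$. So the sum of $e$ over any coset of $\mathbb F_p$ in $k$, other than $\mathbb F_p$ itself, is zero.

By (C), the event $c\notin\mathbb F_p$ thus contributes nothing to the expectation. The event $c\in\mathbb F_p$ has probability at most $(m+p)/q$. Hence the mean of $B_\chi(r)$ over all frames is at most $(m+p)/q$.

Summing over the nontrivial characters, we find a frame with $\sum_{\chi\ne1}B_\chi(r)\le p(m+p)/q$. All the summands are nonnegative, so this frame is as required. $\square$

**Corollary 8.** *For every $N$ and every $S\subseteq\{1,\dots,N\}^m$, there are tuples $y_{i,j}$ in $M$ such that*
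$$M\models\varphi(y_{1,j_1},\dots,y_{m,j_m})\iff(j_1,\dots,j_m)\in S .$$

**Proof.** Take $\delta$ from Lemma 4. Choose the subfield $k$ so large that $p(m+p)/q\le\delta$, and take a frame as in Proposition 7. Apply Lemma 4 to the function $\tau$ equal to $0$ on $S$ and to $1$ elsewhere. By (4), the tuples $y_{i,j}=y_i(a_{i,j})$ have the required property. $\square$

The formula $\varphi$ was fixed before $k$, $N$ and $S$. We can choose $S$ so that its sections in the last coordinate enumerate all subsets of a given finite $n$-dimensional grid. By compactness, $\varphi$ has $\mathrm{IP}_n$. This contradiction proves Theorem 1. $\square$

## 3. The consequences

Theorem 1 applies to every valued field whose residue field is infinite of positive characteristic. This includes fields of characteristic $0$, such as $\mathbb C_p$ and the maximal unramified extension of $\mathbb Q_p$. For algebraically closed fields there is no other obstruction.

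**Corollary 9.** *Let $T$ be the theory of an algebraically closed field with a valuation, possibly trivial. The following are equivalent:*

1. *$T$ has an NIP Skolemization;*
2. *for some $n$, a model of $T$ is interpretable in an $n$-dependent structure with definable Skolem functions;*
3. *the residue field has characteristic $0$.*

**Proof.** Clearly 1 implies 2. The residue field is interpretable and infinite, so 2 implies 3 by Theorem 1.

The remaining implication follows from classical results. Let $R$ be a real closed field and $O$ a convex subring. If $O\ne R$, name a positive element outside $O$. This structure is NIP and has definable Skolem functions. For $O=R$ these are standard properties of real closed fields. For $O\ne R$, the theory is weakly o-minimal, hence NIP, by the quantifier elimination of Cherlin and Dickmann [2]; for the Skolem functions see van den Dries [5, §2].

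The field $R(i)$ with valuation ring $O+iO$ is algebraically closed of residue characteristic $0$. By Robinson's completeness theorem, its theory depends only on whether the valuation is trivial. So we may assume that it is a model of $T$. Expand it by a predicate for $R$ and by constants for $i$ and the named element. The result is the structure induced on $R^2$, which is NIP and has definable Skolem functions. $\square$

**Corollary 10.** *There is an $\omega$-stable theory, with $\operatorname{acl}(A)=A$ for all sets $A$, which has an NIP expansion by a linear order but has no $n$-dependent Skolemization for any $n$.*

**Proof.** Let $K\models\mathrm{ACF}_p$. Equip the set $K\times K$ only with the preimages, under the first projection, of equality and of the graphs of addition and multiplication. This structure is interpretable in $K$, so it is $\omega$-stable.

In every model the fibres are infinite, and any permutation of a fibre extends by the identity to an automorphism. Hence algebraic closure is trivial, and [12, §1] provides an NIP expansion by a linear order. The structure interprets $K$, so Theorem 1 applies. $\square$

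## 4. The second example

This section proves Theorem 2. As in [12], the theory is that of a disjoint union of random finite structures of increasing girth. Our finite structures are double covers, chosen so that every section of the cover is complicated.

### 4.1. The covers

Fix $n\ge2$. Take disjoint sets $I$ and $J$ with $|I|=n$ and $|J|=2^{n^2+1}$, and put $E=I\times I\times J$. Free groups are residually finite. So there is a finite group $Q$ with elements $\gamma_e$ ($e\in E$) such that no nonempty reduced word of length at most $n$ in the $\gamma_e$ equals $1$. In particular $|Q|\ge n^2$.

Let $P=Q\times\mathbb F_2$, and let $\rho:P\to Q$ be the projection. A function $h:E\times Q\to\mathbb F_2$ determines permutations of $P$:
$$t_e(g,\varepsilon)=\big(\gamma_e g,\ \varepsilon+h(e,g)\big),\qquad e\in E .$$
A *transversal* is a set $S\subseteq P$ which meets each fibre of $\rho$ in exactly one point.

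**Lemma 11.** *The function $h$ can be chosen so that, for every transversal $S$ and every $B\subseteq I\times I$, there are $x\in P$ and $j\in J$ with*
$$B=\{(a,b)\in I\times I:\ t_{(a,b,j)}(x)\in S\}.\tag{5}$$

**Proof.** Choose $h$ uniformly at random. Fix $B$ and $S=\{(g,\sigma(g)):g\in Q\}$. For $x=(g,\sigma(g))$ we have
$$t_e(x)\in S\iff h(e,g)=\sigma(g)+\sigma(\gamma_eg).$$
Thus, for each pair $(g,j)$, equation (5) prescribes $n^2$ values of $h$. Different pairs involve disjoint sets of arguments of $h$. The probability that (5) fails for all pairs is therefore
$$(1-2^{-n^2})^{|Q||J|}\le \exp(-2|Q|).$$
The number of pairs $(S,B)$ is $2^{|Q|+n^2}\le4^{|Q|}<\exp(2|Q|)$. So some $h$ works for all of them. $\square$

Fix such an $h$. Let $M_n$ be the structure on $I\sqcup J\sqcup P\sqcup Q$ with predicates for the four parts, the graph of $\rho$, and the relation $t_{(a,b,j)}(x)=y$ in the five variables $a,b,j,x,y$. The group law of $Q$ is not part of the structure.

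Let $T$ be the complete theory of the disjoint union of all the $M_n$, with an equivalence relation whose classes are the $M_n$.

### 4.2. The theory is $\omega$-stable

Every model of $T$ contains exactly one class isomorphic to $M_n$ for each $n\ge2$. Let $C$ be any other class, with parts $I,J,P,Q$, and put $E=I\times I\times J$. Then $C$ satisfies every sentence true in all but finitely many $M_n$. In particular:

* $I$ and $J$ are infinite, and $\rho:P\to Q$ is surjective and two-to-one;
* the $t_e$ are permutations of $P$ which commute with the involution $\iota$ exchanging the two points of each fibre;
* no nonempty reduced word in the $t_e$ preserves a fibre.

The last condition is one sentence for each length of words.

Consequently the product of the free group on $E$ with $\{1,\iota\}$ acts freely on $P$. Choose a set $O$ of representatives of its orbits, and call the elements of $I\sqcup J\sqcup O$ *letters*. Every element of $C$ is given by a finite expression in the letters. If $C'$ is another such class, or the same one, any three bijections $I\to I'$, $J\to J'$, $O\to O'$ extend to an isomorphism $C\to C'$.

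**Lemma 12.** *$T$ is $\omega$-stable.*

**Proof.** Otherwise some model $M$ of cardinality $\aleph_1$ realizes uncountably many $1$-types over a countable subset $A$. We show that $\operatorname{Aut}(M/A)$ has only countably many orbits on $M$.

In an infinite class, countably many letters suffice to express the elements of $A$. Any permutation of the other letters which preserves $I$, $J$ and $O$ induces an automorphism of $M$ over $A$. There are only countably many finite expressions up to such permutations. So each class meets only countably many orbits.

Only countably many classes are finite or meet $A$. The other classes have only countably many isomorphism types, since each is determined by three cardinals not exceeding $\aleph_1$. Two isomorphic classes disjoint from $A$ can be exchanged by an automorphism over $A$. The lemma follows. $\square$

### 4.3. The Skolemizations

Let $M$ be a model of a Skolemization of $T$. It has a definable function $f$ with $\rho(f(y))=y$ for all $y\in Q$. The definable set $S=f(Q)$ meets each class $M_n$ in a transversal.

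For $x\in P$ and $j\in J$ in one class, consider the $I$-part of that class, together with the relation $t_{(a,b,j)}(x)\in S$ between $a$ and $b$. This is a uniformly definable family of structures with one binary relation. By Lemma 11 it contains, up to isomorphism, every finite such structure with at least two elements.

The finite structures of any fixed finite relational signature are uniformly interpretable in finite graphs; see [8, §5.5]. Hence $M$ uniformly interprets all finite linear orders, all finite parametrized families of equivalence relations, and, for each $n$, all finite $(n+1)$-partite hypergraphs. By compactness these yield, respectively, the strict order property, $\mathrm{TP}_2$, and $\mathrm{IP}_n$. This proves Theorem 2. $\square$
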